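\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Wth}{W^{\mathrm{th}}_\beta}

\begin{document}
\title{The Infinite-Volume Limit of the Sorkin--Johnston State}
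\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Sorkin--Johnston (SJ) state of a free scalar field in a bounded spacetime region is obtained by taking the positive part of the commutator kernel. Since 2012 it has been argued, on formal grounds, that on a stationary spacetime this prescription gives the ground state in the infinite-volume limit.
\newline We prove this for massive fields on every globally hyperbolic stationary spacetime and along every exhaustion by causally convex regions. In every such region the two-point functions of the two states differ by at most $1/(2m^2)$ in operator norm.
\newline For massless fields the statement is false, already in four-dimensional Minkowski space. Concentric causal diamonds give the vacuum, but the dilates of a single causally convex region need not, and the thermal state of any temperature is the limit along a suitable exhaustion.
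\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

A quantum field on a general curved spacetime has no preferred vacuum. Stationary spacetimes are the main exception. There a timelike Killing field separates positive from negative frequencies, and this determines a ground state \cite{Kay,Sanders}.

The Sorkin--Johnston (SJ) prescription selects a state without using any symmetry. The commutator of a free scalar field is a Hermitian kernel $iE$ determined by the geometry. On a bounded region $\Omega$ it defines a bounded self-adjoint operator on $L^2(\Omega)$, and the positive part of this operator is the two-point function of a pure quasifree state. The prescription was introduced for causal sets by Johnston \cite{Johnston} and Sorkin \cite{Sorkin11}, carried over to the continuum by Afshordi, Aslanbeigi and Sorkin \cite{AAS}, and made rigorous by Fewster and Verch \cite{FV}; see \cite{Fewster} for a review.

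On an infinite spacetime $iE$ is usually not an operator on $L^2$, so one must exhaust the spacetime by smaller regions and pass to a limit. Whether the limit exists, and whether it depends on the cutoff, was asked in \cite[\S3]{AAS}. The basic consistency requirement on the proposal is the following statement.

\begin{quote}
\textit{$(\ast)$ On a stationary spacetime, the SJ states of an exhausting sequence of regions converge to the ground state, however the regions are chosen.}
\end{quote}

For static spacetimes, a formal comparison of modes in \cite[\S4]{AAS} led to the conclusion that the ground state is recovered independently of the regularization. The authors noted that their argument does not cover general stationary spacetimes. Formal arguments for that case appear in \cite[\S2]{ABD} and in \cite[\S5]{Sorkin17}, which also warns that convergence may fail in infinite volume. The agreement with the ground state is now quoted as a known property of the SJ state (see e.g.\ \cite{Jones}), although the need for a proof has been pointed out even for Minkowski space \cite[\S2]{MS}. The only proof that we know of, in \cite[\S4.3]{FV}, concerns slabs in ultrastatic spacetimes with compact spatial sections.

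\subsection*{Contributions}
We prove $(\ast)$ for massive fields and disprove it for massless ones.

Theorem \ref{thm:massive} establishes $(\ast)$ for fields of mass $m>0$ on every globally hyperbolic stationary spacetime, in every dimension, and for every exhaustion by causally convex regions. It assumes nothing about the regularity of the boundaries or about the geometry at infinity. The limit is thus the Minkowski vacuum on Minkowski space, the Fulling--Rindler vacuum on the Rindler wedge, and the Boulware state on the Schwarzschild exterior. The theorem also contains a bound which is independent of the region and of the spacetime: if $W_\Omega$ and $W_0$ are the SJ and ground state two-point functions, then
\[
-\frac{1}{2m^2}\;\le\; W_\Omega-W_0\;\le\;\frac1{4m^2}\qquad\text{as quadratic forms on }L^2(\Omega).
\]
The constant $1/4$ is optimal. On ultrastatic spacetimes this gives convergence at the rate $1/T$ in the duration $T$ of the region (cf.\ Corollary \ref{cor:rate}).

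Theorem \ref{thm:massless} computes the limit for the massless field on $\R^{1+3}$ along a large family of causally convex exhaustions. The limit is the state with positive frequency with respect to a reparametrized retarded time, and the reparametrization is determined by the shape of the regions. Concentric diamonds give the Minkowski vacuum, whereas the dilates of an explicit region give a different state (cf.\ Example \ref{ex:dilates}). Theorem \ref{thm:thermal} shows that the thermal state of every temperature is a limit of SJ states.

\subsection*{Organization}
In \S\ref{sec:setting} we define the two states and work out an elementary example.

In \S\ref{sec:stability} we prove two stability results for the positive part of an operator.

In \S\ref{sec:massive} we combine these with an energy estimate and obtain $(\ast)$ for massive fields.

In \S\ref{sec:massless} we treat the massless field.

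In \S\ref{sec:discussion} we compare our results with earlier work and list some open questions. Appendix \ref{sec:proofs} contains the proofs of four lemmas.

\section{SJ states and ground states on stationary spacetimes}\label{sec:setting}

Throughout, $M=\R\times\Sigma$ is a connected manifold with a smooth metric $g$ of signature $(+,-,\dots,-)$. We assume that $\partial_t$ is a future-directed timelike Killing field and that the slices $\{t\}\times\Sigma$ are spacelike Cauchy surfaces. Every globally hyperbolic spacetime with a complete timelike Killing field has this form (see \cite[\S3]{Sanders}). The volume measure is $dt\,d\nu$ for a smooth measure $\nu$ on $\Sigma$. Inner products are antilinear in the first argument.

Let $P=\Box_g+V$, where $V$ is smooth, real and independent of $t$. Let $E=G_{\mathrm{adv}}-G_{\mathrm{ret}}$ be the difference of the advanced and retarded Green operators of $P$ \cite{BGP}. It maps $C_0^\infty(M)$ into the space $\cS$ of smooth complex solutions of $P\phi=0$ whose support meets every slab $\{|t|\le T\}$ in a compact set. If $\phi\in\cS$, and $\vartheta(t)$ is smooth, equal to $0$ in the far past and to $1$ in the far future, then
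\begin{equation}\label{eq:timeslice}
P(\vartheta\phi)\in C_0^\infty(M)\qquad\text{and}\qquad EP(\vartheta\phi)=-(1-\vartheta)\phi-\vartheta\phi=-\phi .
\end{equation}
In particular, $E$ maps onto $\cS$.

\subsection{The SJ state of a region}
We regard two-point functions as sesquilinear forms on test functions. For a bounded self-adjoint operator $A$ we write $A^+=\frac12(|A|+A)$.

\begin{definition}[SJ state]
A \textbf{region} is a nonempty open set $\Omega\subset M$ which is causally convex, that is, which contains every causal curve with both endpoints in $\Omega$. It is \textbf{bounded} if its closure is compact, and \textbf{admissible} if $f\mapsto (iEf)|_\Omega$ extends from $C_0^\infty(\Omega)$ to a bounded operator $A_\Omega$ on $L^2(\Omega)$. In that case $A_\Omega$ is self-adjoint, and the \textbf{SJ state} of $\Omega$ is the quasifree state with two-point function
\[
W_\Omega(f,h):=\ip{f}{A_\Omega^+h},\qquad f,h\in C_0^\infty(\Omega).
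\]
\end{definition}

Bounded regions are admissible \cite[Proposition 3.1]{FV}. Since $A_\Omega^+$ vanishes on $\ker A_\Omega$, the number $W_\Omega(f,h)$ depends only on $Ef$ and $Eh$.

\begin{definition}[exhaustion]
An \textbf{exhaustion} is a sequence $(\Omega_n)$ of admissible regions such that every compact subset of $M$ lies in $\Omega_n$ for all large $n$. We write $W_{\Omega_n}\to W$ if $W_{\Omega_n}(f,h)\to W(f,h)$ for all $f,h\in C_0^\infty(M)$.
\end{definition}

As the states are quasifree, $W_{\Omega_n}\to W$ implies the convergence of all correlation functions.

\subsection{The ground state}\label{sec:ground}

\begin{definition}[mass]\label{def:mass}
Let $m>0$. We say that $P$ has \textbf{mass at least $m$} if every $w\in C_0^\infty(\Sigma)$, viewed as a time-independent function on $M$, satisfies
\begin{equation}\label{eq:mass}
\int_\Sigma\big(-g^{-1}(d\bar w,dw)+V|w|^2\big)\,d\nu\;\ge\; m^2\int_\Sigma|w|^2\,d\nu .
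\end{equation}
\end{definition}

\begin{remark}
Because $\partial_t$ is timelike, $-g^{-1}(d\bar w,dw)\ge0$. Hence \eqref{eq:mass} holds whenever $V\ge m^2$, and in particular for $P=\Box_g+m^2$. It also holds in some cases where $V=0$, for instance on $\R\times\mathbb H^3$. It does not imply a gap in the spectrum of the one-particle Hamiltonian: there is none on the Rindler wedge or outside a Schwarzschild black hole.
\end{remark}

Assume \eqref{eq:mass} for the rest of this subsection. The energy current
\begin{equation}\label{eq:current}
j^\mu(\phi,\chi):=\nabla^\mu\bar\phi\,\partial_t\chi+\partial_t\bar\phi\,\nabla^\mu\chi-(\partial_t)^\mu\big(\nabla^\alpha\bar\phi\,\nabla_\alpha\chi-V\bar\phi\chi\big)
\end{equation}
satisfies $\nabla_\mu j^\mu=\overline{P\phi}\,\partial_t\chi+\partial_t\bar\phi\,P\chi$. So for $\phi,\chi\in\cS$ the energy form $\cE(\phi,\chi):=\int_{\{t\}\times\Sigma}j^0\,d\nu$ is independent of $t$, and
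\begin{equation}\label{eq:energy}
\cE(\chi,\chi)=\int_{\{t\}\times\Sigma}\big(g^{00}|\partial_t\chi|^2-g^{ij}\partial_i\bar\chi\,\partial_j\chi+V|\chi|^2\big)\,d\nu\ge\int_{\{t\}\times\Sigma}\big(g^{00}|\partial_t\chi|^2+m^2|\chi|^2\big)\,d\nu ,
\end{equation}
where $g^{00}>0$. Let $\cH$ be the completion of $\cS$ with respect to $\cE$. The translations $\chi\mapsto\chi(t+s,\cdot)$ extend to a strongly continuous unitary group $e^{-isH}$ on $\cH$. On $\cS$ we have $H=i\partial_t$, and $\cS$ is a core for $H$ because it is dense and invariant under the group.

\begin{lemma}\label{lem:factor}
For each compactly supported $f\in L^2(M)$ there is a unique $Lf\in\cH$ with $\ip{Lf}{\chi}=\int_M\bar f\chi$ for all $\chi\in\cS$. Moreover,
\begin{enumerate}
\item for every relatively compact open set $O$, the map $L$ is bounded from $L^2(O)$ to the domain of $H$ with its graph norm;
\item $HLf=iEf$ for $f\in C_0^\infty(M)$;
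\item $\ker H=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:energy}, the $L^2(O)$ norms of $\chi$ and $\partial_t\chi$ are at most $c_O\|\chi\|$. This gives the existence and boundedness of $L$. It also gives $|\ip{Lf}{H\chi}|=|\int\bar f\,i\partial_t\chi|\le c_O\|f\|\|\chi\|$ on the core $\cS$, which proves (1).

Integrating the divergence of $j(G_{\mathrm{ret}}f,\chi)$ over a slab containing $\supp f$ gives $-\cE(Ef,\chi)=\int\bar f\,\partial_t\chi$. Thus $\ip{iEf}{\chi}=\ip{Lf}{H\chi}$, which proves (2). By (2) the range of $H$ contains $\cS$, and (3) follows.
\end{proof}

Put $J:=\sgn H$, a self-adjoint unitary operator, and $R:=|H|^{1/2}L$. The restriction $R_O$ of $R$ to $L^2(O)$ is bounded. For test functions $f,h$, Lemma \ref{lem:factor} gives $\ip{Rf}{JRh}=\ip{Lf}{iEh}=\int\bar f\,iEh$.

\begin{definition}[ground state, cf.\ \cite{Kay,Sanders}]
The \textbf{ground state} is the quasifree state whose two-point function is the positive frequency part of $iE$:
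\[
W_0(f,h):=\ip{Rf}{\tfrac12(1+J)Rh}.
\]
\end{definition}

For a bounded region $\Omega$ and $f\in C_0^\infty(\Omega)$ we therefore have
\begin{equation}\label{eq:difference}
A_\Omega=R_\Omega^*JR_\Omega,\qquad W_\Omega(f,f)-W_0(f,f)=\tfrac12\ip{f}{(|A_\Omega|-R_\Omega^*R_\Omega)f}.
\end{equation}

\begin{example}[the lowest mode, cf.\ {\cite[\S4.1]{FV}}]\label{ex:mode}
Let $g=dt^2-\gamma$, where $(\Sigma,\gamma)$ is compact with unit volume, and let $V=m^2$. Apply the SJ prescription to $O=I\times\Sigma$, where $I=-I$ is open and bounded. Functions of $t$ alone form a reducing subspace, on which $iE$ has kernel $i\sin(m(t'-t))/m$ and $R^*R$ has kernel $\cos(m(t'-t))/m$. Let $\alpha$ and $\sigma$ be the norms of $\cos mt$ and $\sin mt$ in $L^2(I)$. In the orthonormal basis $\alpha^{-1}\cos mt$, $\sigma^{-1}\sin mt$ of their span,
\[
|A_O|=\frac{\alpha\sigma}{m},\qquad W_O-W_0=\frac1{2m}\begin{pmatrix}\alpha(\sigma-\alpha)&0\\0&\sigma(\alpha-\sigma)\end{pmatrix}.
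\]
For a fixed even $f(t)$ with $\int f\cos mt\,dt=1$, this gives $W_O(f,f)-W_0(f,f)=(\sigma/\alpha-1)/(2m)$. We record two cases.
\begin{enumerate}
\item If $I=(-T,T)$, then $\alpha^2=T+\frac{\sin 2mT}{2m}$ and $\sigma^2=T-\frac{\sin 2mT}{2m}$. Let $T\to\infty$ with $\sin 2mT=1$. The second diagonal entry tends to $1/(4m^2)$, and the difference at the fixed $f$ is of exact order $1/T$.
\item If $I=(-n,n)\cup\{|t|<n^2:|\sin mt|<\frac12\}$, then $\limsup_n\sigma^2/\alpha^2\le\frac13$. So $W_O(f,f)$ does not converge to $W_0(f,f)$. These sets exhaust $M$, but they are not causally convex.
\end{enumerate}
\end{example}

\section{Stability of the positive part}\label{sec:stability}

The map $A\mapsto A^+$ is not Lipschitz in the operator norm \cite{Kato}, and the norms of our operators grow with the region. We show that the factorization in \eqref{eq:difference} nevertheless gives estimates which do not involve these norms.

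In this section $J$ is any self-adjoint unitary operator on a Hilbert space $\cH$. To a bounded operator $R$ from another Hilbert space into $\cH$ we associate
\[
A:=R^*JR,\qquad C:=R^*R,\qquad Q:=RR^*,\qquad B:=\tfrac12(Q-JQJ).
\]
Thus $B$ is the part of $Q$ which exchanges the two eigenspaces of $J$. Since $A^2=R^*JQJR$ and $C^2=R^*QR$,
\begin{equation}\label{eq:squares}
A^2-C^2=-2R^*BR .
\end{equation}

\begin{proposition}[uniform bound]\label{prop:uniform}
If $\|B\|\le b$, then $-2b\le|A|-C\le b$.
\end{proposition}
\begin{proof}
By \eqref{eq:squares}, $C^2-2bC\le A^2\le C^2+2bC$. Hence
\[
A^2\le(C+b)^2\qquad\text{and}\qquad (C-b)^2\le A^2+b^2\le(|A|+b)^2 .
\]
The square root is operator monotone, so $|A|\le C+b$ and $C-b\le|C-b|\le|A|+b$.
\end{proof}

Operator monotonicity is used in a similar way in \cite{NNS}, in the diagonalization of quadratic bosonic Hamiltonians. The next result gives convergence although $B$ is not assumed to be small. It uses the formula
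\begin{equation}\label{eq:modulus}
\ip{f}{|A|f}=\frac2\pi\int_0^\infty\ip{f}{A^2(A^2+\lambda^2)^{-1}f}\,d\lambda,
\end{equation}
which holds for every bounded self-adjoint operator by the spectral theorem.

\begin{proposition}[convergence]\label{prop:convergence}
Let $R_n$ be bounded operators into $\cH$ with $\|B_n\|\le b$. Suppose that $S_n:=(1+Q_n)^{-1}$ converges strongly to an operator $S$ which commutes with $J$. If $\sup_n\|f_n\|<\infty$ and $R_nf_n=\xi$ is independent of $n$, then $\ip{f_n}{(|A_n|-C_n)f_n}\to0$.
\end{proposition}
\begin{proof}
By \eqref{eq:modulus}, the quantity in question is $\frac2\pi\int_0^\infty d_n(\lambda)\,d\lambda$, where
\[
d_n(\lambda):=\lambda^2\ip{f_n}{\big[(C_n^2+\lambda^2)^{-1}-(A_n^2+\lambda^2)^{-1}\big]f_n}.
\]
Clearly $|d_n(\lambda)|\le\|f_n\|^2$. The resolvent identity and \eqref{eq:squares} give $d_n(\lambda)=-2\lambda^2\ip{y_n}{B_nx_n}$ with
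\[
y_n:=R_n(A_n^2+\lambda^2)^{-1}f_n,\qquad x_n:=R_n(C_n^2+\lambda^2)^{-1}f_n=(Q_n^2+\lambda^2)^{-1}\xi .
\]
We have $\|x_n\|\le\lambda^{-2}\|\xi\|$. Using both inequalities of Proposition \ref{prop:uniform},
\[
\|y_n\|^2\le\lambda^{-4}\ip{f_n}{(|A_n|+2b)f_n}\le\lambda^{-4}\big(\|\xi\|^2+3b\|f_n\|^2\big).
\]
Therefore $|d_n(\lambda)|\le c\min(1,\lambda^{-2})$ with $c$ independent of $n$. By dominated convergence, it suffices to show that $d_n(\lambda)\to0$ for each fixed $\lambda>0$.

The numbers
\[
\|S_n^{-1/2}Jy_n\|^2=\|y_n\|^2+\|A_n(A_n^2+\lambda^2)^{-1}f_n\|^2
\]
are bounded, and so are the vectors $z_n:=JB_nx_n$. Since
\[
|\ip{y_n}{B_nx_n}|^2=|\ip{Jy_n}{z_n}|^2\le\|S_n^{-1/2}Jy_n\|^2\,\|z_n\|\,\|S_nz_n\|,
\]
it remains to show that $S_nz_n\to0$. We have $x_n=S_n\theta(S_n)\xi$, where $\theta(s)=s/((1-s)^2+\lambda^2s^2)$ is continuous on $[0,1]$. In particular $\theta(S_n)\to\theta(S)$ strongly. Also, $2JB_n=J(1+Q_n)-(1+Q_n)J$. Hence
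\[
2S_nz_n=(S_nJ-JS_n)\,\theta(S_n)\xi\longrightarrow(SJ-JS)\,\theta(S)\xi=0. \qedhere
\]
\end{proof}

\section{The case of massive fields}\label{sec:massive}

\subsection{Convergence to the ground state and consequences}

\begin{theorem}\label{thm:massive}
Let $M$ be a stationary spacetime as in \S\ref{sec:setting}, and let $P$ have mass at least $m>0$.
\begin{enumerate}
\item \textup{(\textbf{uniform bound})} For every admissible region $\Omega$ and every $f\in C_0^\infty(\Omega)$,
\[
-\frac{\|f\|_{L^2}^2}{2m^2}\;\le\; W_\Omega(f,f)-W_0(f,f)\;\le\;\frac{\|f\|_{L^2}^2}{4m^2}.
\]
\item \textup{(\textbf{convergence})} $W_{\Omega_n}\to W_0$ for every exhaustion $(\Omega_n)$ of $M$.
\end{enumerate}
\end{theorem}

By Example \ref{ex:mode}, the constant $1/4$ is optimal and causal convexity cannot be dropped. The same example shows that the order $1/T$ in the following corollary cannot be improved in general.

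\begin{corollary}[rate of convergence]\label{cor:rate}
In the setting of Theorem \ref{thm:massive}, suppose that $g=dt^2-\gamma$ is ultrastatic, as in Minkowski space. Let $T\ge1/m$, and let $\Omega$ be an admissible region containing $\supp f$ and $\supp(Ef)\cap\{|t|\le T\}$. Then, with an absolute constant $c$,
\[
|W_\Omega(f,f)-W_0(f,f)|\le\frac{c}{m^2T}\,\cE(Ef,Ef).
\]
\end{corollary}
\begin{proof}
Fix a smooth $\vartheta$ equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$, and put
\[
f_T:=-P\big(\vartheta(t/T)Ef\big)=-\frac2T\vartheta'(t/T)\,\partial_tEf-\frac1{T^2}\vartheta''(t/T)\,Ef .
\]
Then $f_T\in C_0^\infty(\Omega)$, and $Ef_T=Ef$ by \eqref{eq:timeslice}. By \eqref{eq:energy}, $\|f_T\|_{L^2}^2\le c\,T^{-1}\cE(Ef,Ef)$. Both two-point functions depend only on $Ef$, so we may apply Theorem \ref{thm:massive}(1) to $f_T$.
\end{proof}

\begin{example}
For $P=\Box_g+m^2$, the limit is the Poincar\'e invariant vacuum on Minkowski space and the Boulware state on the Schwarzschild exterior. The theorem also applies to spacetimes which are not static, such as that of a rotating star without an ergoregion.
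\end{example}

\begin{example}[the corner of a diamond]\label{ex:corner}
Let $M=\{x>|t|\}\subset\R^{1+1}$ be the Rindler wedge, with the boost as its Killing field, and let $V=m^2$. The diamonds $D_a=\{|t|+|x-a|<a\}$ are admissible regions of $M$, because they are bounded regions of $\R^{1+1}$. They exhaust $M$ as $a\to\infty$. Hence the SJ state at the corner of a large diamond converges to the Fulling--Rindler vacuum.
\end{example}

\subsection{Proof of Theorem \ref{thm:massive}}

\begin{remark}[overview of the proof]
The operator $Q_\Omega:=R_\Omega R_\Omega^*$ represents the squared $L^2(\Omega)$ norm of a solution. Under a time translation this quantity changes only through the future and past boundaries of $\Omega$. Causal convexity makes these boundaries achronal, so the change is controlled by the energy. It follows that $Q_\Omega$ couples positive to negative frequencies by a bounded amount, however large $\Omega$ is. The results of \S\ref{sec:stability} then apply.
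\end{remark}

We need three lemmas. The proof of the first is given in Appendix \ref{sec:proofs}.

\begin{lemma}\label{lem:trace}
Let $\Omega$ be a bounded region. There are bounded, locally Lipschitz functions $\tau_\pm$ on $\Sigma$ such that $\Omega=\{(t,x):\tau_-(x)<t<\tau_+(x)\}$ and
\[
\int_\Sigma|\chi(\tau_\pm(x),x)|^2\,d\nu(x)\le m^{-2}\,\cE(\chi,\chi)\qquad\text{for all }\chi\in\cS .
\]
\end{lemma}

\begin{lemma}\label{lem:offdiag}
For every bounded region $\Omega$, the operator $B_\Omega:=\frac12(Q_\Omega-JQ_\Omega J)$ has norm at most $1/(2m^2)$.
\end{lemma}
\begin{proof}
For $\chi,\chi'\in\cS$ define
\[
q(\chi,\chi'):=\int_\Omega\bar\chi\chi',\qquad F_\pm(\chi,\chi'):=\int_{\{\tau_-<\tau_+\}}(\bar\chi\chi')(\tau_\pm(x),x)\,d\nu(x).
\]
These extend to bounded forms on $\cH$, and $0\le F_\pm\le m^{-2}$ by Lemma \ref{lem:trace}. Integrating $\partial_t(\bar\chi\chi')$ over $\Omega$ gives
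\[
q(H\chi,\chi')-q(\chi,H\chi')=-i\,(F_+-F_-)(\chi,\chi').
\]
This identity extends from the core $\cS$ to the domain of $H$. Each form $F_\pm-\frac1{2m^2}\ip{\cdot}{\cdot}$ has norm at most $\frac1{2m^2}$. Therefore
\begin{equation}\label{eq:commutator}
|q(H\chi,\chi')-q(\chi,H\chi')|\le m^{-2}\|\chi\|\|\chi'\| .
\end{equation}

Let $\xi$ and $\xi'$ have compact spectral support for $H$ in $(0,\infty)$ and $(-\infty,0)$, respectively. Put $\chi_s:=|H|^{1/2}e^{-s|H|}\xi$ and $\chi'_s:=|H|^{1/2}e^{-s|H|}\xi'$. The adjoint of $L|_{L^2(\Omega)}$ is restriction to $\Omega$, so $q(\chi_0,\chi_0')=\ip{\xi}{Q_\Omega\xi'}$. Because the two frequencies have opposite signs,
\[
-\frac{d}{ds}\,q(\chi_s,\chi_s')=q(H\chi_s,\chi_s')-q(\chi_s,H\chi_s').
\]
We integrate over $s\in(0,\infty)$. Since $\int_0^\infty\|\chi_s\|^2ds=\frac12\|\xi\|^2$, and likewise for $\chi'_s$, inequality \eqref{eq:commutator} gives
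\[
|\ip{\xi}{Q_\Omega\xi'}|\le m^{-2}\int_0^\infty\|\chi_s\|\|\chi_s'\|\,ds\le\frac{\|\xi\|\|\xi'\|}{2m^2}.
\]
Such $\xi$ and $\xi'$ are dense in the two eigenspaces of $J$, and $\|B_\Omega\|$ is the norm of the block of $Q_\Omega$ between these eigenspaces.
\end{proof}

\begin{lemma}\label{lem:limit}
If $(\Omega_n)$ is an exhaustion by bounded regions, then $(1+Q_{\Omega_n})^{-1}$ converges strongly to an operator which commutes with $J$.
\end{lemma}
\begin{proof}
Order the relatively compact open sets $O\subset M$ by inclusion. The operators $Q_O:=R_OR_O^*$ increase with $O$. So the positive contractions $(1+Q_O)^{-1}$ form a decreasing net, which converges strongly to some $S$. Each $O$ is contained in $\Omega_n$ for large $n$, and hence $(1+Q_{\Omega_n})^{-1}\to S$ strongly.

We have $e^{isH}Q_Oe^{-isH}=Q_{O+s}$, where $O+s$ is the time translate of $O$. Translation is an automorphism of the index set, so $e^{isH}Se^{-isH}=S$ for all $s$. Thus $S$ commutes with every bounded function of $H$.
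\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:massive}]
Suppose first that the regions are bounded. Item (1) follows from \eqref{eq:difference}, Lemma \ref{lem:offdiag} and Proposition \ref{prop:uniform} with $b=1/(2m^2)$. For item (2), fix $f\in C_0^\infty(M)$. For large $n$ we have $f\in L^2(\Omega_n)$ and $R_{\Omega_n}f=Rf$. By Lemmas \ref{lem:offdiag} and \ref{lem:limit}, Proposition \ref{prop:convergence} applies and gives $W_{\Omega_n}(f,f)\to W_0(f,f)$. Polarization gives $W_{\Omega_n}\to W_0$.

Now let $\Omega$ be any admissible region. Write $\Omega$ as an increasing union of relatively compact open sets $O_j$, and let $\Omega^j:=I^+(O_j)\cap I^-(O_j)$, where $I^\pm$ denotes the chronological future and past. By global hyperbolicity and causal convexity, the $\Omega^j$ are bounded regions which increase to $\Omega$. The operators $1_{\Omega^j}A_\Omega1_{\Omega^j}$ are uniformly bounded and converge strongly to $A_\Omega$, so their positive parts converge strongly to $A_\Omega^+$. Hence $W_{\Omega^j}(f,f)\to W_\Omega(f,f)$, which proves (1) for $\Omega$.

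Finally, fix $f$ and an arbitrary exhaustion $(\Omega_n)$. By the previous paragraph we can choose bounded regions $\Omega_n'\subset\Omega_n$ which still form an exhaustion and satisfy $|W_{\Omega_n'}(f,f)-W_{\Omega_n}(f,f)|<1/n$ for large $n$. So (2) follows from the bounded case.
\end{proof}

\section{The case of the massless field on Minkowski space}\label{sec:massless}

In this section $M=\R^{1+3}$ and $P=\partial_t^2-\Delta$. We write $x=r\omega$ with $\omega\in\Sp^2$, and $u=t-r$, $v=t+r$. Let $K_a:=\{|t|+r\le a\}$.

\subsection{The limit states}
The radiation field \cite{Friedlander} of $f\in C_0^\infty(M)$ is
\[
\psi_f(u,\omega):=\frac1{4\pi}\int_{\R^3}f(u+\omega\cdot y,y)\,dy .
\]
If $\supp f\subset K_a$, then $\psi_f$ vanishes for $|u|>a$. With the conventions $\hat\psi(p,\omega)=\int\psi(u,\omega)e^{ipu}du$ and $\hat f(p,k)=\int fe^{ipt-ik\cdot x}\,dt\,dx$, we have
\begin{equation}\label{eq:fourier}
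4\pi\,\hat\psi_f(p,\omega)=\hat f(p,p\omega).
\end{equation}
The usual momentum space formulas for the commutator, the Minkowski vacuum and the thermal (KMS) state of inverse temperature $\beta$ therefore become
\begin{gather}
\int_M\bar f\,iEh=\frac1\pi\int_{\Sp^2}\int_\R p\,\overline{\hat\psi_f}\,\hat\psi_h\,dp\,d\omega=2i\int_{\Sp^2}\int_\R\overline{\psi_f}\,\partial_u\psi_h\,du\,d\omega,\label{eq:symplectic}\\
W_0(f,h)=\frac1\pi\int_{\Sp^2}\int_0^\infty p\,\overline{\hat\psi_f}\,\hat\psi_h\,dp\,d\omega,\qquad
\Wth(f,h)=\frac1\pi\int_{\Sp^2}\int_\R\frac{p\,\overline{\hat\psi_f}\,\hat\psi_h}{1-e^{-\beta p}}\,dp\,d\omega .\nonumber
\end{gather}

\begin{definition}[profile]
A \textbf{profile} is a pair of lower semicontinuous functions $\ell_\pm:\R\to[\delta,1/\delta]$, for some $\delta>0$, with $\ell_+$ nonincreasing and $\ell_-$ nondecreasing. Its regions are
\begin{equation}\label{eq:regions}
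\Omega_n:=\big\{v<2n\,\ell_+(u),\ \ u>-2n\,\ell_-(v)\big\}.
\end{equation}
\end{definition}

Both $u$ and $v$ are nondecreasing along future-directed causal curves. So $\Omega_n$ is the intersection of an open past set with an open future set, and is causally convex. It increases with $n$, and
\begin{equation}\label{eq:sandwich}
\{|t|+r<2\delta n\}\subset\Omega_n\subset\{|t|+r<2n/\delta\}.
\end{equation}
Thus $(\Omega_n)$ is an increasing exhaustion by bounded regions.

Put $\ell:=\ell_++\ell_-$ and $U(u):=\int_0^u\ell$. The map $U$ is a bi-Lipschitz homeomorphism of $\R$. Define $\Psi_f$ by $\Psi_f(U(u),\omega)=\psi_f(u,\omega)$, and let
\[
W^\ell(f,h):=\frac1\pi\int_{\Sp^2}\int_0^\infty p\,\overline{\hat\Psi_f}\,\hat\Psi_h\,dp\,d\omega ,
\]
where the Fourier transform is now taken in the variable $U$.

\begin{theorem}\label{thm:massless}
For every profile, the regions \eqref{eq:regions} satisfy $W_{\Omega_n}\to W^\ell$. Moreover, $W^\ell$ is the Minkowski vacuum if and only if $\ell$ is constant almost everywhere.
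\end{theorem}

\begin{example}[diamonds]
If $\ell_+=\ell_-=1$, then $\Omega_n$ is the causal diamond $\{|t|+r<2n\}$. So the SJ state at the center of a large four-dimensional diamond converges to the Minkowski vacuum.
\end{example}

\begin{example}[dilates of one region]\label{ex:dilates}
Let $\ell_-=1$, and let $\ell_+(u)=2$ for $u<0$ and $\ell_+(u)=1$ for $u\ge0$. Then $\Omega_n=n\,\Omega_1$, where
\[
\Omega_1=\{|t|+r<2\}\cup\{r-2<t<r,\ t+r<4\}.
\]
The SJ states of these dilates converge, and the limit is not the Minkowski vacuum.
\end{example}

\begin{theorem}\label{thm:thermal}
For every $\beta\in(0,\infty)$ there is an increasing exhaustion of $\R^{1+3}$ by bounded regions whose SJ states converge to the thermal state $\Wth$.
\end{theorem}

\subsection{Proof of Theorem \ref{thm:massless}}

\begin{remark}[overview of the proof]
A wave with retarded time $u$ stays in $\Omega_n$ for a time close to $n\ell(u)$. So the squared $L^2(\Omega_n)$ norm of a solution is close to $n\int\ell\psi^2\,du\,d\omega=n\int\Psi^2\,dU\,d\omega$, which is invariant under translations of $U$ rather than of $u$. To pass from this observation to the states, we bound the SJ two-point function from above by choosing good sources. The matching lower bound follows from the uncertainty relation.
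\end{remark}

Fix a profile and write $A_n:=A_{\Omega_n}$. Let $\cX$ be the Hilbert space of real functions $\Psi$ on $\R\times\Sp^2$ such that $\Psi$ and $\partial_U\Psi$ are square integrable. The next three lemmas are proved in Appendix \ref{sec:proofs}. In the rest of this section, norms without a subscript are $L^2$ norms.

\begin{lemma}\label{lem:dense}
The functions $\Psi_f$ with real $f\in C_0^\infty(M)$ are dense in $\cX$.
\end{lemma}

\begin{lemma}\label{lem:norm}
\begin{enumerate}
\item For real $f\in C_0^\infty(M)$ we have $n^{-1}\|A_nf\|^2\to\|\Psi_f\|^2$.
\item For each $a$ there are $c_a$ and $n_a$ such that $W_{\Omega_n}(f,f)\le c_a\|f\|_{C^1}^2$ for all $n\ge n_a$ and all test functions $f$ supported in $K_a$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:sources}
Let $f\in C_0^\infty(M)$ be real and let $\varepsilon>0$. For large $n$ there are $g_n\in C_0^\infty(\Omega_n)$ with $Eg_n=Ef$ and $\limsup_n n\|g_n\|^2\le4\|\partial_U\Psi_f\|^2+\varepsilon$.
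\end{lemma}

We will also use a second expression for $W^\ell$. For real $f$,
\begin{equation}\label{eq:log}
W^\ell(f,f)=-\frac1\pi\int_{\Sp^2}\iint\partial_u\psi_f(u,\omega)\,\partial_u\psi_f(u',\omega)\,\log|U(u)-U(u')|\,du\,du'\,d\omega .
\end{equation}
This follows from $\log|s|=\int_0^\infty(\cos p-\cos ps)\,dp/p$ and $\int\partial_u\psi_f\,du=0$.

\begin{proof}[Proof of Theorem \ref{thm:massless}]
The last integral in \eqref{eq:symplectic} is invariant under the change of variable $u\mapsto U$, so \eqref{eq:symplectic} also holds with $\Psi$ in place of $\psi$. Hence $W_{\Omega_n}$ and $W^\ell$ have the same antisymmetric part on real test functions. By polarization, it suffices to prove that for real $f$
\[
\ip{f}{|A_n|f}\longrightarrow N(\Psi_f),\qquad\text{where }N(\Psi):=\frac1\pi\int_{\Sp^2}\int_\R|p|\,|\hat\Psi|^2\,dp\,d\omega .
\]

\smallskip\noindent\emph{Upper bound.} Rescaling $\lambda$ in \eqref{eq:modulus} gives
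\[
\ip{f}{|A_n|f}=\frac2\pi\int_0^\infty k_n(\lambda)\,d\lambda,\qquad k_n(\lambda):=n\ip{f}{A_n^2(A_n^2+n^2\lambda^2)^{-1}f}.
\]
The number $k_n(\lambda)$ depends only on $A_nf$. It is a quadratic $K$-functional in the sense of real interpolation \cite{BL}: the scalar inequality $\frac{s^2}{s^2+\mu^2}|x+y|^2\le|x|^2+\frac{s^2}{\mu^2}|y|^2$ and the spectral theorem give
\begin{equation}\label{eq:K}
k_n(\lambda)\le n\|g\|^2+\frac{\|A_nh\|^2}{n\lambda^2}\qquad\text{whenever }A_n(g+h)=A_nf .
\end{equation}
Let $f_1$ be any real test function. In \eqref{eq:K} take $h=f-f_1$, and take for $g$ the sources which Lemma \ref{lem:sources} provides for $f_1$. By Lemma \ref{lem:norm}(1),
\[
\limsup_nk_n(\lambda)\le4\|\partial_U\Psi_{f_1}\|^2+\lambda^{-2}\|\Psi_f-\Psi_{f_1}\|^2 .
\]
By Lemma \ref{lem:dense} we may let $\Psi_{f_1}$ tend in $\cX$ to the function with Fourier transform $\hat\Psi_f/(1+4\lambda^2p^2)$. This yields
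\[
\limsup_nk_n(\lambda)\le\int_{\Sp^2}\int_\R\frac{4p^2}{1+4\lambda^2p^2}\,|\hat\Psi_f|^2\,\frac{dp}{2\pi}\,d\omega .
\]
The choices $f_1=f$ and $f_1=0$ show that $k_n(\lambda)\le c\min(1,\lambda^{-2})$ for all large $n$ and all $\lambda$. Since $\frac2\pi\int_0^\infty\frac{4p^2}{1+4\lambda^2p^2}\,d\lambda=2|p|$, the reverse Fatou lemma gives
\begin{equation}\label{eq:upper}
\limsup_n\ip{f}{|A_n|f}\le N(\Psi_f).
\end{equation}

\smallskip\noindent\emph{Lower bound.} For real test functions $f$ and $h$ we have $|\ip{f}{A_nh}|^2\le\ip{f}{|A_n|f}\ip{h}{|A_n|h}$. We evaluate the left side by \eqref{eq:symplectic} and apply \eqref{eq:upper} to $h$:
\[
\Big|\frac1\pi\int_{\Sp^2}\int_\R p\,\overline{\hat\Psi_f}\,\hat\Psi_h\,dp\,d\omega\Big|^2\le N(\Psi_h)\,\liminf_n\ip{f}{|A_n|f}.
\]
Let $\Psi_h$ tend in $\cX$ to the real function with Fourier transform $i\sgn(p)\hat\Psi_f$. The left side tends to $N(\Psi_f)^2$, and $N(\Psi_h)\to N(\Psi_f)$. Hence $\liminf_n\ip{f}{|A_n|f}\ge N(\Psi_f)$. This proves that $W_{\Omega_n}\to W^\ell$.

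\smallskip\noindent\emph{When the limit is the vacuum.} If $\ell$ is constant almost everywhere, then $W^\ell=W_0$ by \eqref{eq:log}. Conversely, suppose that $W^\ell=W_0$. Both forms are continuous on $\cX$, so by Lemma \ref{lem:dense} they agree when $\psi_f$ is replaced by any real $\psi\in C_0^\infty(\R)$. Formula \eqref{eq:log} holds for such $\psi$ as well. We polarize it, choose two functions with disjoint supports, and integrate by parts. This gives
\[
\frac{\ell(u)\,\ell(u')}{(U(u)-U(u'))^2}=\frac1{(u-u')^2}\qquad\text{for almost every }(u,u').
\]
The limit $\ell_\infty:=\lim_{u'\to\infty}\ell(u')$ exists and is positive, because $\ell_\pm$ are monotone. Multiplying by $(u-u')^2$ and letting $u'\to\infty$, we find $\ell(u)=\ell_\infty$ for almost every $u$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:thermal}}
We use the relation between exponential reparametrizations and thermal states that underlies the Unruh and Hawking effects (see \cite{KW}).

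\begin{proof}[Proof of Theorem \ref{thm:thermal}]
Let $\kappa:=2\pi/\beta$. For $j\ge1$ let $\ell_j$ be the continuous function which equals $e^{-\kappa u}$ on $[-j,j]$ and is constant on each of the two remaining half-lines. It comes from the profile $\ell_-=\frac12e^{-\kappa j}$, $\ell_+=\ell_j-\ell_-$.

We claim that $W^{\ell_j}=\Wth$ on test functions supported in $K_j$. For $u,u'\in[-j,j]$ and $s=u-u'$,
\[
\log|U(u)-U(u')|=\log|s|-\frac\kappa2(u+u')+\log\frac{\sinh(\pi s/\beta)}{\pi s/\beta}.
\]
Insert this into \eqref{eq:log}. The first term gives $W_0(f,f)$, and the second gives $0$. For the third, the product formula for $\sinh$ yields
\[
\log\frac{\sinh(\pi s/\beta)}{\pi s/\beta}=\sum_{k\ge1}\log\Big(1+\frac{s^2}{k^2\beta^2}\Big)=\int_0^\infty\frac{2(1-\cos ps)}{p\,(e^{\beta p}-1)}\,dp .
\]
So for real $f$ supported in $K_j$,
\[
W^{\ell_j}(f,f)=W_0(f,f)+\frac2\pi\int_{\Sp^2}\int_0^\infty\frac{p\,|\hat\psi_f|^2}{e^{\beta p}-1}\,dp\,d\omega=\Wth(f,f).
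\]
The antisymmetric parts agree, and the claim follows.

Fix $j$. By Theorem \ref{thm:massless}, the SJ two-point functions of the regions of the $j$-th profile converge to $\Wth$ on test functions supported in $K_j$. By Lemma \ref{lem:norm}(2) they are eventually equicontinuous in the $C^1$ norm. So, by the Arzel\`a--Ascoli theorem, the convergence is uniform on sets which are bounded in $C^2$. We can therefore choose, inductively in $j$, a region $\Omega^{(j)}$ of the $j$-th profile which contains $K_j$ and $\Omega^{(j-1)}$ and satisfies
\[
|W_{\Omega^{(j)}}(f,h)-\Wth(f,h)|\le\frac1j\,\|f\|_{C^2}\|h\|_{C^2}\qquad\text{for all $f,h$ supported in }K_j .
\]
The sequence $(\Omega^{(j)})$ is the required exhaustion.
\end{proof}

\section{Discussion}\label{sec:discussion}

\subsection{Comparison to earlier work}
\begin{itemize}
\item \textbf{Slabs.} The convergence proof in \cite[\S4.3]{FV} treats the regions $(-T,T)\times\Sigma$ in an ultrastatic spacetime with compact $\Sigma$ and $m>0$. There $A_\Omega$ is an orthogonal sum of operators of rank two. Theorem \ref{thm:massive} contains that result and needs no separation of variables.

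\item \textbf{Formal arguments.} The arguments in \cite{AAS,ABD,Sorkin17} rest on the formal orthogonality of positive and negative frequency solutions in $L^2(M)$. They do not distinguish between massive and massless fields. Theorem \ref{thm:thermal} shows that some further hypothesis is needed, and Lemma \ref{lem:offdiag} is a quantitative form of this orthogonality for massive fields.

\item \textbf{Two-dimensional diamonds.} The massless SJ state of a two-dimensional diamond was computed in \cite{ABD}. At the corner it approaches the vacuum of a static mirror rather than a Rindler vacuum. This is an earlier sign of difficulty for massless fields, in a setting where infrared divergences prevent the ground state from existing. The authors attributed it to the vanishing mass. For $m>0$, an expansion for small mass and causal set simulations in \cite{MS} indicated that the mirror vacuum appears for all masses. Example \ref{ex:corner} settles the continuum question for fixed $m>0$ and fixed test functions: as the diamond grows, the limit is the Fulling--Rindler vacuum.

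\item \textbf{Non-stationary spacetimes.} The infinite-volume limit was found to be ill-defined in some cases on de Sitter space \cite{AB}. The counterexamples of \S\ref{sec:massless} occur in flat spacetime, for a field which has a Poincar\'e invariant ground state.
\end{itemize}

\subsection{Some open questions}
\begin{itemize}
\item Which stationary spacetimes satisfy $(\ast)$ when \eqref{eq:mass} fails? Our negative results concern only $\R^{1+3}$.
\item Does $(\ast)$ hold for the massless field on $\R^{1+3}$ if each region is required to be the domain of dependence of a spacelike hypersurface?
\item What is the rate of convergence in Theorem \ref{thm:massive} when the lapse degenerates, as on the Rindler wedge? Proposition \ref{prop:convergence} gives no rate.
\item What happens in the presence of an ergoregion, as asked in \cite[\S4]{AAS}? There the energy need not be positive, and the construction of \S\ref{sec:ground} does not apply.
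\end{itemize}

\appendix
\section{Relegated proofs}\label{sec:proofs}

\subsection{Proof of Lemma \ref{lem:trace}}
Choose $T$ with $\Omega\subset\{|t|<T\}$. The set $I^-(\Omega)\cup\{t<-T\}$ is open, contains its chronological past, and lies in $\{t<T\}$. The lines $\R\times\{x\}$ are timelike, so this set equals $\{t<\tau_+(x)\}$ for some $\tau_+:\Sigma\to[-T,T]$. In the same way, $I^+(\Omega)\cup\{t>T\}=\{t>\tau_-(x)\}$. As $\Omega$ is open and causally convex,
\[
\Omega=I^+(\Omega)\cap I^-(\Omega)=\{\tau_-<t<\tau_+\}.
\]

Let $\tau$ be $\tau_+$ or $\tau_-$. Over a small coordinate ball in $\Sigma$, all coordinate segments with $|\Delta t|>c|\Delta x|$ are timelike, for a suitable $c$. Hence $\tau$ is $c$-Lipschitz on that ball. At a point where $\tau$ is differentiable, the covector $\mathsf n:=dt-d\tau$ is nonnegative on all future-directed timelike vectors, because a timelike curve cannot cross the graph downwards in the future direction. Therefore $g^{-1}(\mathsf n,\mathsf n)\ge0$.

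Let $\chi\in\cS$ and $w(x):=\chi(\tau(x),x)$. The function $w$ is Lipschitz with compact support, so \eqref{eq:mass} holds for it by approximation. Almost everywhere on the graph we have $d\chi=(\partial_t\chi)\,\mathsf n+dw$ and $\mathsf n(\partial_t)=1$. When this is substituted into \eqref{eq:current} the mixed terms cancel, and
\[
\mathsf n_\mu\, j^\mu(\chi,\chi)=g^{-1}(\mathsf n,\mathsf n)\,|\partial_t\chi|^2-g^{-1}(d\bar w,dw)+V|w|^2 .
\]
The divergence theorem on the Lipschitz domain $\{-T-1<t<\tau(x)\}$ now gives
\[
\cE(\chi,\chi)=\int_\Sigma\mathsf n_\mu\, j^\mu(\chi,\chi)\big|_{t=\tau(x)}\,d\nu\ge m^2\int_\Sigma|w|^2\,d\nu .
\]
This proves the lemma. \qed

\subsection{Proof of Lemma \ref{lem:dense}}
Since $U$ is bi-Lipschitz, it is equivalent to show that the functions $\psi_f$ are dense in $H^1(\R;L^2(\Sp^2))$. By taking real parts, we may work with complex functions. The functions $\psi$ with $\hat\psi\in C_0^\infty((\R\setminus\{0\})\times\Sp^2)$ are dense in this space. The map $(p,\omega)\mapsto(p,p\omega)$ is a diffeomorphism from $(\R\setminus\{0\})\times\Sp^2$ onto the light cone without its vertex. So, by \eqref{eq:fourier}, every such $\psi$ equals $\psi_f$ for some $f$ with $\hat f\in C_0^\infty(\R^4)$. Again by \eqref{eq:fourier}, the map $f\mapsto\psi_f$ is continuous from Schwartz space to $H^1(\R;L^2(\Sp^2))$. Finally, $C_0^\infty(\R^4)$ is dense in Schwartz space. \qed

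\subsection{Proof of Lemma \ref{lem:norm}}
Let $\supp f\subset K_a$ and $\phi:=-Ef$. By Kirchhoff's formula,
\[
\phi(t,x)=\frac1{4\pi}\int_{\R^3}\frac{f(t-|x-y|,y)-f(t+|x-y|,y)}{|x-y|}\,dy .
\]
Hence
\begin{equation}\label{eq:shell}
\supp\phi\subset\big\{\,\big||t|-r\big|\le a\,\big\},\qquad|\phi|+|\partial_t\phi|\le\frac{c_a\|f\|_{C^1}}{1+r}.
\end{equation}
For $t>a$ only the first term of the integrand contributes, and for $t<-a$ only the second. Using $|x-y|=r-\omega\cdot y+O(1/r)$, we obtain, uniformly in $t$ and $\omega$,
\begin{equation}\label{eq:asymptotics}
r\phi=\begin{cases}\psi_f(u,\omega)+O\big((1+r)^{-1}\big)&\text{if }t>a,\\-\psi_f(v,-\omega)+O\big((1+r)^{-1}\big)&\text{if }t<-a.\end{cases}
\end{equation}
The same holds for $\partial_t\phi$, with $\partial_u\psi_f=\psi_{\partial_tf}$ in place of $\psi_f$.

\smallskip\noindent(1) For large $n$, the part of the shell $\{t>a,\ |u|\le a\}$ inside $\Omega_n$ is given by $r<n\ell_+(u)-u/2$. The volume element is $r^2\,du\,dr\,d\omega$. So this part contributes $n\int\ell_+\psi_f^2\,du\,d\omega+O(\log n)$ to $\|A_nf\|^2=\int_{\Omega_n}\phi^2$. The part with $t<-a$ contributes $n\int\ell_-\psi_f^2\,du\,d\omega+O(\log n)$ in the same way, and the part with $|t|\le a$ contributes $O(1)$. It remains to note that $\int\ell\psi_f^2\,du\,d\omega=\|\Psi_f\|^2$.

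\smallskip\noindent(2) Fix a smooth real $\vartheta$ equal to $0$ on $(-\infty,\delta/4]$ and to $1$ on $[\delta/2,\infty)$, and let
\begin{equation}\label{eq:basesource}
g_n^0:=P\big(\vartheta(t/n)\phi\big)=\frac2n\vartheta'(t/n)\,\partial_t\phi+\frac1{n^2}\vartheta''(t/n)\,\phi .
\end{equation}
Then $Eg_n^0=Ef$ by \eqref{eq:timeslice}. On the support of $g_n^0$ we have $0<t$ and $t+r\le\delta n+a$. So $g_n^0\in C_0^\infty(\Omega_n\cap\{t>0\})$ for $n>a/\delta$, by \eqref{eq:sandwich}. By \eqref{eq:shell}, the $L^2(\R^3)$ norms of $\phi(t,\cdot)$ and $\partial_t\phi(t,\cdot)$ are $O(\|f\|_{C^1})$, uniformly in $t$. Thus $\|g_n^0\|=O(n^{-1/2}\|f\|_{C^1})$ and $\|A_nf\|=O(n^{1/2}\|f\|_{C^1})$, with constants depending only on $a$ and $\delta$. The claim follows from
\[
W_{\Omega_n}(f,f)=\ip{g_n^0}{A_n^+g_n^0}\le\|g_n^0\|\,\|A_ng_n^0\|=\|g_n^0\|\,\|A_nf\| .
\]
This proves the lemma. \qed

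\subsection{Proof of Lemma \ref{lem:sources}}
We keep the notation of the previous proof. Integrals without a measure are taken with respect to $du\,d\omega$.

\smallskip\noindent\emph{Step 1: sources in the future half.} We claim that there are $g_n\in C_0^\infty(\Omega_n\cap\{t>0\})$ with $Eg_n=Ef$ and
\begin{equation}\label{eq:outgoing}
\lim_nn\|g_n\|^2\le4\int\frac{(\partial_u\psi_f)^2}{\ell_+}+\varepsilon .
\end{equation}
We use the coordinates $(u,\rho,\omega)$ with $\rho=r/n$, in which $n\|g\|^2=\int|nrg|^2\,du\,d\rho\,d\omega$. Let $D$ be the open set $\{0<\rho<\ell_+(u)\}$. For real $Z\in C_0^\infty(D)$ put
\[
g_n:=g_n^0+P\big(r^{-1}Z(u,r/n,\omega)\big).
\]
By lower semicontinuity, $\ell_+(u)-\rho$ is bounded below by a positive constant on $\supp Z$. So $r^{-1}Z(u,r/n,\omega)$ belongs to $C_0^\infty(\Omega_n\cap\{t>0\})$ for large $n$. As $EP=0$ on test functions, $Eg_n=Ef$. A direct computation gives
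\[
nr\,P\big(r^{-1}Z\big)=2\partial_u\partial_\rho Z-\frac1n\big(\partial_\rho^2Z+\rho^{-2}\Delta_{\Sp^2}Z\big).
\]
Together with \eqref{eq:asymptotics} and \eqref{eq:basesource}, this shows that
\[
nr\,g_n\longrightarrow y_0+2\partial_u\partial_\rho Z,\qquad y_0:=2\vartheta'(\rho)\,\partial_u\psi_f(u,\omega),
\]
uniformly and with supports in a fixed compact set. Hence $n\|g_n\|^2\to\|y_0+2\partial_u\partial_\rho Z\|_{L^2(D)}^2$.

The function $y_1:=2\,\partial_u\psi_f/\ell_+$ has squared $L^2(D)$ norm $4\int(\partial_u\psi_f)^2/\ell_+$. To prove \eqref{eq:outgoing}, it is enough to show that $y_1-y_0$ lies in the closure of $\{\partial_u\partial_\rho Z:Z\in C_0^\infty(D)\}$ in $L^2(D)$.

Let $\eta\in L^2(D)$ be orthogonal to this subspace. For $Y\in C_0^\infty(D)$ and $s\ge0$ let $Y_s(u,\rho,\omega):=Y(u+s,\rho,\omega)$. Since $\ell_+$ is nonincreasing, $Y_s\in C_0^\infty(D)$, and $Y_s-Y=\partial_uZ$ for $Z=\int_0^sY_{s'}\,ds'\in C_0^\infty(D)$. Therefore $\ip{\eta}{\partial_\rho Y}=\ip{\eta}{\partial_\rho Y_s}$, and the right side tends to $0$ as $s\to\infty$. So $\partial_\rho\eta=0$ in $D$, which means that $\eta$ depends only on $(u,\omega)$. For each $(u,\omega)$, both $y_0$ and $y_1$ have integral $2\partial_u\psi_f$ over $\rho\in(0,\ell_+(u))$. Hence $\eta$ is orthogonal to $y_1-y_0$, as required.

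\smallskip\noindent\emph{Step 2: sources in the past half.} The reflection $t\mapsto-t$ maps $\Omega_n$ to the $n$-th region of the profile $(\ell_-(-\,\cdot),\ell_+(-\,\cdot))$. It replaces $\psi_f(u,\omega)$ by $\psi_f(-u,-\omega)$ and anticommutes with $E$. So Step 1 also gives sources in $\Omega_n\cap\{t<0\}$ which satisfy \eqref{eq:outgoing} with $\ell_-$ in place of $\ell_+$.

\smallskip\noindent\emph{Step 3: combining the halves.} Write $f=f_++f_-$ with real test functions $f_\pm$. Apply Step 1 to $f_+$ and Step 2 to $f_-$, and add the resulting sources. Their supports are disjoint. So the limit of $n\|g_n\|^2$ for the sum exceeds
\[
4\int\frac{(\partial_u\psi_{f_+})^2}{\ell_+}+4\int\frac{(\partial_u\psi_f-\partial_u\psi_{f_+})^2}{\ell_-}
\]
by at most an arbitrarily small amount. By Lemma \ref{lem:dense}, and because derivatives of $H^1$ functions are dense in $L^2$, we may let $\partial_u\psi_{f_+}$ tend to $(\ell_+/\ell)\,\partial_u\psi_f$ in $L^2$. The displayed expression then tends to
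\[
4\int\frac{(\partial_u\psi_f)^2}{\ell}=4\|\partial_U\Psi_f\|^2 .
\]
This proves the lemma. \qed

\end{document}
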